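# Large deviations for the volume of random projections and sections of $\ell_p^N$-balls in growing dimension: the many-big-jumps principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1\le p<2$ and let $q$ be the conjugate exponent. We prove large deviation principles for the volume of the projection of $\mathbb B_p^N$ onto, and of the section of $\mathbb B_q^N$ with, a random $m$-dimensional subspace, in the whole range $1\ll m\ll N$. The speed is of order $m^{2/p}N^{2/q}$, and of order $m^2\log(N/m)$ for the cross-polytope and the cube. The rate functions are explicit. A deviation is produced at least cost by $\vartheta m$ orthogonal big jumps of equal size, where $0<\vartheta\le1$. For the cross-polytope and the cube, the optimal fraction $\vartheta$ is discontinuous and the rate function has a corner. The same results hold for Gaussian polytopes. The proof rests on a sharp comparison between an arbitrary family of vectors and an orthogonal family with the same singular values.

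## 1 Introduction

For sums of independent random variables with exponential moments, Cramér's theorem attributes a large deviation to a collective change of all summands. For stretched-exponential tails, Nagaev [18] showed that one summand is responsible. Gantert, Prochno and Tuchel [9] extended this to $\mathbb R^k$, where up to $k$ big jumps are needed. They applied their result to the support function of a random projection of $\mathbb B_p^N$, $1<p<2$, onto a subspace of fixed dimension $m$.

That application belongs to the large deviation theory of random projections of convex bodies. For fixed $m$, Paouris, Pivovarov and Zinn [19] proved a central limit theorem for the volume of projections of the cube. Prochno, Thäle and Tuchel [21] extended it to $\ell_p^N$-balls and proved a large deviation principle (LDP) for the volume when $p>2$. Kabluchko and Sonnleitner [15] obtained an LDP for the projected body itself, also for $p>2$. They point out that $1<p<2$ should behave differently and that $p=1$ seems to need another approach. For $m=1$, see [14].

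Much less is known when $m$ grows, which is the usual setting of asymptotic convex geometry. There are LDPs for the projection of a random *point* [1, 16], and classical volume estimates up to constants [5, 10]. For Gaussian polytopes in fixed dimension there are concentration and moderate deviation results [12]. We know of no earlier LDP for the volume with $m\to\infty$.

Theorem A gives this LDP on the whole heavy-tailed side, including $p=1$, assuming only $m\to\infty$ and $m/N\to0$. Boundedly many jumps no longer affect the volume radius. Their number must be proportional to $m$, so one has to optimize over configurations of unboundedly many vectors. Theorem B solves that problem. Its limiting cases include the inequalities of Vaaler [23], Meyer and Pajor [17], and Ivanov [13].

We reduce deviations to translations by Gaussian concentration. This idea goes back to Borell and Ledoux, and was developed for heavy-tail phenomena by Augeri [2]. For projections we use the moment measures of [6]. We do not treat fixed $m$, $m$ proportional to $N$, or $p>2$, and we prove no conditional limit theorem for the jumps.

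Section 2 states the main results and Section 3 gives applications. Section 4 collects the tools, and Section 5 contains the proofs.

| Dimension | Exponent | Order of the speed | Mechanism | Reference |
|---|---|---|---|---|
| $m$ fixed | $p>2$ | $N$ | collective | [15, 21] |
| $m$ fixed | $1<p<2$ | $N^{2/q}$ | few big jumps | [9] |
| $1\ll m\ll N$ | $1<p<2$ | $m^{2/p}N^{2/q}$ | $\vartheta m$ big jumps | Theorem A |
| $1\ll m\ll N$ | $p=1$ | $m^2\log(N/m)$ | $\vartheta m$ big jumps | Theorem A |

*Table 1: Large deviation regimes for $m$-dimensional random projections of $\mathbb B_p^N$.*

## 2 Main results

Throughout, $1\le p<2$, $1/p+1/q=1$ and $\gamma=1/2-1/q\in(0,1/2]$. We write $|\cdot|$ for the Euclidean norm and $\xi$ for a standard Gaussian variable. The volume radius of an $m$-dimensional convex body is $\operatorname{vrad}K=(\operatorname{vol}_mK/\operatorname{vol}_m\mathbb B_2^m)^{1/m}$.

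Let $m=m_N\to\infty$ with $N/m\to\infty$, and let $E_N$ be a uniformly distributed $m$-dimensional subspace of $\mathbb R^N$. Set
$$
\ell_N=\begin{cases}(\mathbb E|\xi|^q\,N/m)^{1/q},&q<\infty,\\ \sqrt{2\log(N/m)},&q=\infty,\end{cases}
\qquad r_N=m^{1/q}\ell_N,\qquad a_N=m^2\ell_N^2 .
$$
We study
$$
X_N^+=\frac{\sqrt N}{r_N}\operatorname{vrad}(\mathbb B_p^N|E_N),\qquad
X_N^-=\frac{\sqrt N}{r_N}\,\frac1{\operatorname{vrad}(\mathbb B_q^N\cap E_N)},
$$
where $K|E$ is the orthogonal projection of $K$ onto $E$. The sign $+$ always refers to projections and $-$ to sections. A statement without a sign holds for both.

### 2.1 Large deviations and a many-big-jumps principle

**Definition 2.1 (Gain of one jump).** For $q<\infty$, let
$$
\phi(x)=\frac{|x|^q}{q},\qquad k_+(x)=e^{-|x|^q/p}+|x|\int_0^{|x|^{q-1}}e^{-w^p/p}\,dw .
$$
For $q=\infty$, let $\phi=0$ on $[-1,1]$, $\phi=\infty$ elsewhere, and $k_+(x)=\max\{1,|x|\}$. In both cases put $k_-=e^{-\phi}$ and
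$$
\psi_\pm(s)=\pm\log\mathbb E\,k_\pm(\sqrt s\,\xi),\qquad s\ge0 .
$$

Set $I_\pm(x)=\infty$ for $x<1$. For $x\ge1$, set
$$
I_\pm(x)=\inf\Big\{\frac{\vartheta\lambda s}2:\ \frac12\log\lambda-\gamma\big(\lambda^{1/(2\gamma)}-1\big)+\vartheta\,\psi_\pm(s)\ge\log x\Big\},\tag{2.1}
$$
where the infimum runs over $\vartheta\in[0,1]$, $s\ge0$ and $\lambda>0$.

**Theorem A (Large deviations for the volume).** *Let $1\le p<2$, $m\to\infty$ and $m/N\to0$. Then $X_N^\pm$ satisfies an LDP on $[0,\infty)$ with speed $a_N$ and good rate function $I_\pm$. In particular, for every $x\ge1$,*
$$
\lim_{N\to\infty}\frac1{a_N}\log\mathbb P(X_N^\pm\ge x)=-I_\pm(x).
$$

To read (2.1), represent $E_N$ as the row space of an $m\times N$ Gaussian matrix. A typical column has squared length about $m$. The triple $(\vartheta,\lambda,s)$ stands for $\vartheta m$ orthogonal columns of squared length $\lambda s\,m\ell_N^2$. The parameter $\lambda$ is a Lagrange multiplier that accounts for the remaining columns. Thus the rate function is the same for all growth rates of $m$, and at most $m$ jumps are needed.

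### 2.2 Optimality of orthogonal jumps

**Theorem B (Orthogonal families are extremal).** *Let $V$ be an $m\times n$ matrix with columns $v_1,\dots,v_n$, where $m,n$ are arbitrary. Let $\mu_1,\dots,\mu_m$ be the eigenvalues of $VV^\top$, and let $Z$ be a standard Gaussian vector in $\mathbb R^m$. Then*
$$
\log\int_{\mathbb R^m}\exp\Big(-\min_{x\in\mathbb R^n}\Big\{\frac{|z-Vx|^2}2+\frac{\|x\|_p^p}p\Big\}\Big)\frac{dz}{(2\pi)^{m/2}}\le\sum_{j=1}^m\psi_+(\mu_j),
$$
$$
-\log\mathbb E\exp\Big(-\sum_{i=1}^n\phi(\langle v_i,Z\rangle)\Big)\le\sum_{j=1}^m\psi_-(\mu_j).
$$
*Equality holds if the columns are orthogonal.*

**Remark 2.2.** Replacing $V$ by $cV$ and letting $c\to\infty$ recovers the volume inequalities for $q>2$ in [13, 17, 23]. When $VV^\top$ is a multiple of the identity, the second inequality is essentially in [4]. A related extremal statement for quadratic forms on sections of the cube is in [3]. For Theorem A we need arbitrary spectra, because the jumps need not be isotropic.

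## 3 Applications

### 3.1 Gaussian polytopes

**Corollary 3.1.** *Let $g_1,\dots,g_N$ be independent standard Gaussian vectors in $\mathbb R^m$, with $m\to\infty$ and $m/N\to0$. Let $K_N=\operatorname{conv}\{\pm g_1,\dots,\pm g_N\}$, with polar body $K_N^\circ$. Then*
$$
\frac{\operatorname{vrad}K_N}{\sqrt{2\log(N/m)}}\qquad\text{and}\qquad\frac1{\sqrt{2\log(N/m)}\,\operatorname{vrad}K_N^\circ}
$$
*satisfy LDPs with speed $2m^2\log(N/m)$. Their rate functions are $I_+$ and $I_-$, with $\gamma=1/2$ and*
$$
\psi_+(s)=\log\mathbb E\max\{1,\sqrt s|\xi|\},\qquad\psi_-(s)=-\log\mathbb P(\sqrt s|\xi|\le1).
$$

### 3.2 The rate function and a first-order transition

By Lemma 5.4, $\psi(s)/s$ has a unique maximizer $s_*$. Let $c_*=\psi(s_*)/s_*$.

**Proposition 3.2.** *The function $I$ is continuous and strictly increasing on $[1,\infty)$, and $I(1)=0$. Moreover:*

1. *For $x$ close to $1$, the optimal jumps have the fixed size $s=s_*$. With a small parameter $\tau\ge0$,*
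$$
x=(1-\tau)^\gamma e^{\tau/p},\qquad I(x)=\frac{\tau(1-\tau)^{2\gamma}}{4c_*},\qquad\vartheta=\frac\tau{2\psi(s_*)} .
$$
2. *For large $x$, the infimum in (2.1) can be restricted to $\vartheta=1$.*
3. *If $4\psi(s_*)>p$, then for $x>1$ no minimizer in (2.1) has $p/(4\psi(s_*))<\vartheta<1$, and $I$ fails to be differentiable at some $x>1$. This is the case for $p=1$ and both signs.*

Small deviations therefore have a linear cost, $I(x)\sim(x-1)/(2c_*)$, and are produced by adding more jumps of one size. For the cross-polytope and the cube, the optimal number of jumps then leaps to $m$.

## 4 Preliminaries

We use the standard notion of an LDP [7]. Constants $c,C$ depend only on $p$ unless indicated otherwise. Besides the Prékopa–Leindler and Blaschke–Santaló inequalities, we use the following results.

**(P1) Gaussian concentration** [24]. For a standard Gaussian vector $G$ and a Borel set $\mathcal G$,
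$$\mathbb P(G\in\mathcal G)\,\mathbb P(\operatorname{dist}(G,\mathcal G)\ge t)\le e^{-t^2/4}.$$

**(P2) Gordon's inequality** [11]. Let $G$ be an $m\times N$ standard Gaussian matrix and $Z'$ a standard Gaussian vector in $\mathbb R^N$. For compact $T\subseteq b\,\mathbb B_2^N$,
$$
\mathbb E\min_{|u|=1}\max_{t\in T}\langle G^\top u,t\rangle\ge\mathbb E\max_{t\in T}\langle Z',t\rangle-b\sqrt m .
$$

**(P3) Rogers–Shephard inequality** [22]. For a symmetric convex body $K\subseteq\mathbb R^m$ and a $d$-dimensional subspace $F$,
$$\binom md\operatorname{vol}_m K\ge\operatorname{vol}_d(K\cap F)\operatorname{vol}_{m-d}(K|F^\perp).$$

**(P4) One-dimensional GHS inequality** [8]. Let $\chi$ be even and $C^1$, tend to infinity at infinity, and have a convex derivative on $[0,\infty)$. Then the second derivative of $h\mapsto\log\int e^{hy-\chi(y)}dy$ is nonincreasing on $[0,\infty)$.

**(P5) Descartes' rule** [20, Part V]. The number of zeros of the Laplace transform of a nonzero function on $(0,\infty)$ is at most the number of sign changes of that function.

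Call $U:\mathbb R^m\to[0,\infty]$ *admissible* if it is even, convex, lower semicontinuous, finite near $0$, vanishes at $0$, and tends to infinity at infinity. With $U^*$ the Legendre transform, put
$$
\mathcal A_+(U)=\log\int e^{-U^*}\frac{dz}{(2\pi)^{m/2}},\qquad\mathcal A_-(U)=-\log\int e^{-U}\frac{du}{(2\pi)^{m/2}} .
$$
Both functionals are rotation invariant, additive over direct sums, and zero at $|u|^2/2$. They are concave in $U$, by the Prékopa–Leindler and Hölder inequalities respectively. They also satisfy
$$
U_1\le U_2+c\ \Rightarrow\ \mathcal A(U_1)\le\mathcal A(U_2)+c,\qquad\mathcal A(U(c\,\cdot))=\mathcal A(U)+m\log c.\tag{4.1}
$$

For a matrix $V$ with columns $v_i$, write $\Phi_V(u)=\sum_i\phi(\langle v_i,u\rangle)=\phi(\|V^\top u\|_q)$. The left-hand sides in Theorem B are $\mathcal A_\pm(\frac12|\cdot|^2+\Phi_V)$.

If $K=V\mathbb B_p^n$ has interior points, then $\Phi_V=\phi(\|\cdot\|_{K^\circ})$ and $\Phi_V^*=\|\cdot\|_K^p/p$. Integration over level sets and Stirling's formula give, uniformly in $V$ as $m\to\infty$,
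$$
\frac{\mathcal A_+(\Phi_V)}m=\log(m^\gamma\operatorname{vrad}K)-\gamma+o(1),\qquad
\frac{\mathcal A_-(\Phi_V)}m=\log\frac{m^\gamma}{\operatorname{vrad}K^\circ}-\gamma+o(1).\tag{4.2}
$$

Finally, put $\omega(y)=\phi(\sqrt y)$ and $\omega_*(\lambda)=\gamma\lambda^{1/(2\gamma)}$. For $y,\lambda\ge0$,
$$
\omega(y)+\omega_*(\lambda)\ge\lambda y/2,\qquad\text{with equality if }y=2\omega_*'(\lambda).\tag{4.3}
$$

## 5 Proofs

### 5.1 Preliminary lemmas

For $q<\infty$, let $f(x)=e^{\phi(x)-x\phi'(x)}=e^{-|x|^q/p}$. Direct differentiation gives
$$
k_+''=\phi''f,\qquad k_+-xk_+'=f,\qquad 1\le k_+\le1+\phi,\qquad|k_+'|\le2.\tag{5.1}
$$
Let $\alpha=\min\{q,4\}/2>1$. Then $|k_\pm(x)-1|\le2|x|^{2\alpha}$ for every $q\in(2,\infty]$.

**Lemma 5.1 (Adding one vector).** *Let $U$ be admissible and let $U-\frac\delta2|\cdot|^2$ be convex for some $\delta>0$. Let $\nu_-$ be the probability measure proportional to $e^{-U}du$. Let $\nu_+$ be the image under $\nabla U^*$ of the probability measure proportional to $e^{-U^*}dz$. Both are carried by $\{U<\infty\}$, and for $v\in\mathbb R^m$,*
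$$
\mathcal A_\pm(U+\Phi_v)-\mathcal A_\pm(U)=\pm\log\int k_\pm(\langle v,u\rangle)\,d\nu_\pm(u).
$$
*If $|v|^2\le c\delta$, this difference is at most $C(|v|^2/\delta)^\alpha$.*

*Proof.* The identity is immediate for the sign $-$. For the sign $+$, the gradient of $U^*$ is $1/\delta$-Lipschitz and takes values in $\{U<\infty\}$. Also,
$$(U+\Phi_v)^*(z)=\inf_x\{U^*(z-xv)+|x|^p/p\}.$$
Assume $q<\infty$. Fix a line $z_0+\mathbb Rv$ and put $F(y)=U^*(z_0+yv)$. The map $y\mapsto y+\phi'(F'(y))$ is an increasing bijection of $\mathbb R$. At the image of $y$, the infimum equals $F(y)+|F'(y)|^q/p$. Hence the integral of $e^{-(U+\Phi_v)^*}$ along the line is
$$
\int e^{-F}f(F')\big(1+\phi''(F')F''\big)\,dy=\int e^{-F}\big(f(F')+F'k_+'(F')\big)\,dy=\int e^{-F}k_+(F')\,dy,
$$
by (5.1) and integration by parts. Since $F'=\langle v,\nabla U^*\rangle$, integration over all lines proves the identity. The case $q=\infty$ follows by dominated convergence as $p\downarrow1$.

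For the last claim it suffices to show $\int\langle v,u\rangle^4d\nu_\pm\le3|v|^4/\delta^2$. For $\nu_+$, use $F''\le|v|^2/\delta$ in the identities
$$\int(F')^{2j}e^{-F}=(2j-1)\int(F')^{2j-2}F''e^{-F},\qquad j=1,2.$$
Under $\nu_-$, Prékopa's theorem shows that $\langle v,u\rangle$ has an even log-concave density with respect to $\mathcal N(0,|v|^2/\delta)$. Its even moments are therefore at most the Gaussian ones. ∎

Taking $m=1$ and $U=x^2/2$ gives
$$
\psi(s)=\mathcal A\big(x^2/2+\phi(\sqrt s\,x)\big).\tag{5.2}
$$
This also proves the equality statement of Theorem B.

**Lemma 5.2 (Slicing).** *Let $U(u,u')=\chi(u')+U_1(u,u')$. Assume that $U_1$ is even, convex, lower semicontinuous and finite near $0$, and that $\chi$ and $U_1(\cdot,0)$ are admissible. Then*
$$\mathcal A(U)\ge\mathcal A(\chi)+\mathcal A(U_1(\cdot,0)).$$
*Consequently, let $V$ have columns $v_1,\dots,v_j$ with $j\le m$, and let $d_i$ be the distance of $v_i$ from the span of $v_1,\dots,v_{i-1}$. For $\lambda>0$,*
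$$
\mathcal A\big(\tfrac\lambda2|\cdot|^2+\Phi_V\big)\ge\frac m2\log\lambda+\sum_{i\le j}\psi(d_i^2/\lambda).\tag{5.3}
$$

*Proof.* The function $u'\mapsto\int e^{-U_1(u,u')}du$ is even and log-concave, hence maximal at $0$. This proves the claim for $\mathcal A_-$.

For each $z$, convex duality gives a $w$ with $U_1^*(z,w)=U_1(\cdot,0)^*(z)$. Thus $U^*(z,z')\le\chi^*(z'-w)+U_1(\cdot,0)^*(z)$. Integrating in $z'$ and then in $z$ proves the claim for $\mathcal A_+$.

For (5.3), scale to $\lambda=1$. Let $u'$ be the coordinate along $v_1$, take $\chi(u')=u'^2/2+\phi(|v_1|u')$, and use induction on $j$. ∎

Let $\iota_y$ be $0$ on $\{|u|^2\le my\}$ and $\infty$ elsewhere.

**Lemma 5.3 (Restriction to a ball).** *For admissible $U$ and $y>0$,*
$$
\mathcal A(U+\iota_y)\le\sup_{\lambda>0}\Big\{\mathcal A\big(U+\tfrac\lambda2|\cdot|^2\big)-\frac{\lambda my}2\Big\}+1+\log(2m+1).
$$

*Proof.* Write $B(y)$ for the left-hand side, $A(\lambda)=\mathcal A(U+\frac\lambda2|\cdot|^2)$, and $M$ for the supremum. Since $U$ increases along rays, (4.1) gives
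$$
B(y)\le B(y')+\frac m2\log(y'/y)\qquad\text{for }y'\ge y.\tag{5.4}
$$

*Sign $+$.* Let $y'=(1+1/m)y$ and $\lambda_j=j/(my)$. We have
$$(U+\iota_{y'})^*=\inf_{\lambda>0}\big\{(U+\tfrac\lambda2|\cdot|^2)^*+\lambda my'/2\big\},$$
and the first term in the braces decreases in $\lambda$. Therefore
$$
e^{B(y')}\le\sum_{j\ge1}e^{A(\lambda_j)-\lambda_{j-1}my'/2}\le e^{M+1/2}\sum_{j\ge0}e^{-j/(2m)}\le(2m+1)e^{M+1/2}.
$$
Now apply (5.4).

*Sign $-$.* By Prékopa–Leindler, $-B$ is concave in $\sqrt y$. It is nondecreasing, so it is also concave in $y$. Let $\lambda_0m/2$ be its right derivative at $y$. Then $0\le\lambda_0\le1/y$ by (5.4). For $\lambda=\lambda_0+1/(my)$,
$$
e^{-A(\lambda)}=\frac{\lambda m}2\int_0^\infty e^{-B(t)-\lambda mt/2}dt\le\frac{\lambda\,e^{-B(y)-\lambda_0my/2}}{\lambda-\lambda_0}\le(m+1)e^{-B(y)-\lambda my/2+1/2}.\qquad∎
$$

**Lemma 5.4 (Shape of $\psi$).** *The function $\psi$ is strictly increasing, $\psi(s)\le\frac12\log(1+Cs)$, and $\psi(s)-\frac12\log s$ has a finite limit at infinity. The ratio $\psi(s)/s$ has a unique maximizer $s_*$, and $s\psi'(s)>\psi(s)$ exactly for $0<s<s_*$. The function*
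$$
\widehat\psi(t):=\max_{0<\vartheta\le1}\vartheta\,\psi(t/\vartheta)=\begin{cases}c_*t,&t\le s_*,\\ \psi(t),&t\ge s_*,\end{cases}
$$
*is the least concave majorant of $\psi$.*

*Proof.* From Definition 2.1, $\psi$ is analytic on $(0,\infty)$, $\psi'>0$, and $\psi(s)=O(s^\alpha)$ at $0$. Dominated convergence gives the limit at infinity. By (5.2) and (4.1), $s\psi'(s)\le1/2$. These facts give the logarithmic bound. The remaining claims follow once $\psi$ is shown to be first convex and then concave.

Let $q<\infty$ and $c>0$. By the heat equation, $\psi_\pm'(s)=c$ if and only if
$$\mathbb E\big[(\pm k_\pm''-2ck_\pm)(\sqrt s\,\xi)\big]=0.$$
The function $-k_-''/k_-=(q-1)x^{q-2}-x^{2q-2}$ is unimodal on $(0,\infty)$. So is $k_+''/k_+$, because
$$
x\big(\log(k_+''/k_+)\big)'=q-3-(q-1)x^q+f/k_+
$$
is decreasing. Thus $\pm k_\pm''-2ck_\pm$ changes sign at most twice on $(0,\infty)$. By (P5), applied in the variables $x^2$ and $1/(2s)$, the function $\psi'$ takes each positive value at most twice. It is positive and tends to $0$ at both ends, so it is unimodal.

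Being first convex and then concave is preserved under pointwise limits. This covers $q=\infty$. ∎

Theorem B, scaling and Jensen's inequality give the bound we shall use:
$$
\operatorname{Tr}VV^\top\le\sigma m\quad\Rightarrow\quad\mathcal A\big(\tfrac\lambda2|\cdot|^2+\Phi_V\big)\le m\Big(\frac12\log\lambda+\widehat\psi(\sigma/\lambda)\Big).\tag{5.5}
$$
Define $\rho$ by
$$
\log\rho(\sigma)=\sup_{\lambda>0}\Big\{\frac12\log\lambda-\omega_*(\lambda)+\gamma+\widehat\psi(\sigma/\lambda)\Big\}.\tag{5.6}
$$

**Lemma 5.5.** *The function $\rho$ is an increasing homeomorphism from $[0,\infty)$ onto $[1,\infty)$, and $I=\frac12\rho^{-1}$ on $[1,\infty)$.*

*Proof.* For $\sigma>0$, substitute $t=\sigma/\lambda$:
$$
\log\rho(\sigma)=\frac12\log\sigma+\gamma+\max_{0<t\le\infty}\Big\{\widehat\psi(t)-\frac12\log t-\gamma(\sigma/t)^{1/(2\gamma)}\Big\}.\tag{5.7}
$$
The maximum is convex as a function of $\sigma^{1/(2\gamma)}$, so $\rho$ is continuous on $(0,\infty)$.

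The expression in (5.6) has a negative $\lambda$-derivative on $[1,\infty)$, so every maximizer has $\lambda=\sigma/t<1$. With this $t$ fixed, the right-hand side of (5.7) has $\sigma$-derivative $(1-\lambda^{1/(2\gamma)})/(2\sigma)>0$. Thus $\rho$ is strictly increasing.

Taking $\lambda=1$ gives $\log\rho(\sigma)\ge\psi(\sigma)$. On the other hand, the expression in (5.6) is at most $\frac12\log(\lambda+C\sigma)-\omega_*(\lambda)+\gamma$. Hence $\rho(\sigma)\to1=\rho(0)$ as $\sigma\to0$, and the maximizers $\lambda$ tend to $1$.

Finally, by Lemma 5.4, $\log\rho(\sigma)$ is the supremum of the left-hand side of the constraint in (2.1) over triples with $\vartheta\lambda s=\sigma$. This gives $I=\frac12\rho^{-1}$. ∎

### 5.2 Proof of Theorem B

By dominated convergence we may assume $q<\infty$. Let $\chi$ be even, convex and $C^2$, with $\chi(0)=0$. Put $\Sigma=V^\top V$ and
$$
\Psi_\chi(\Sigma)=\mathcal A\Big(\tfrac12|u|^2+\sum_i\chi(\langle v_i,u\rangle)\Big).
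$$
For $Y\sim\mathcal N(0,\Sigma)$ and $f_\chi=e^{\chi-x\chi'}$, we have
$$
e^{-\Psi^-_\chi(\Sigma)}=\mathbb E\prod_ie^{-\chi(Y_i)},\qquad
e^{\Psi^+_\chi(\Sigma)}=\mathbb E\det\Big(\operatorname{diag}\big(f_\chi(Y_i)\big)+\Sigma\operatorname{diag}\big((\chi''f_\chi)(Y_i)\big)\Big).\tag{5.8}
$$
To obtain the second formula, substitute $z=u+\sum_i\chi'(\langle v_i,u\rangle)v_i$ in $\mathcal A_+$. At this point the Legendre transform equals $|u|^2/2-\sum_i\log f_\chi(\langle v_i,u\rangle)$. The Jacobian is $\det(\mathrm{Id}+\Sigma\operatorname{diag}\chi''(\langle v_i,u\rangle))$.

In particular, $\Psi_\chi$ depends only on $\Sigma$, and $\Psi_\phi$ is continuous. We must show $\Psi_\phi(\Sigma)\le\operatorname{Tr}\psi(\Sigma)$. The idea is to raise the smallest eigenvalues until $\Sigma$ is scalar.

**Step 1.** *For each $t>0$ there is an even $C^2$ function $\phi_t$ with $\phi_t(0)=0$ such that, for all positive semidefinite $\Sigma$,*
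$$
\Psi_\phi(\Sigma+t\,\mathrm{Id})=n\psi(t)+\Psi_{\phi_t}(\Sigma),\qquad\phi_t''\ge2\psi'(t).\tag{5.9}
$$

Let $P_th(x)=\mathbb Eh(x+\sqrt t\,\xi)$ and $k_t=P_tk_\pm$.

*Sign $-$.* Put $\phi_t=-\log(k_t/k_t(0))$. The identity follows from (5.8), and $\phi_t''(0)=2\psi'(t)$ by the heat equation. Up to a constant,
$$\phi_t(x)=\frac{x^2}{2t}-\log\int e^{xy/t-\phi(y)-y^2/(2t)}\,dy.$$
By (P4), $\phi_t''$ is minimal at $0$.

*Sign $+$.* Gaussian integration by parts gives $xk_t'=P_t(yk_+')-tP_tk_+''$. Hence
$$
f_t:=k_t-xk_t'=P_t(f+tk_+'')>0,\qquad f_t(0)=e^{\psi(t)} .
$$
Define $\phi_t$ by $\phi_t''=k_t''/f_t$ and $\phi_t(0)=\phi_t'(0)=0$. Comparing logarithmic derivatives shows that $f_{\phi_t}=f_t/f_t(0)$.

In (5.8) for $\Sigma+t\,\mathrm{Id}$, the Gaussian vector has coordinates $Y_i+\sqrt t\,\xi_i$ with independent standard $\xi_i$. The $i$-th column of the matrix is
$$
(f+tk_+'')(Y_i+\sqrt t\,\xi_i)\,e_i+k_+''(Y_i+\sqrt t\,\xi_i)\,\Sigma e_i .
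$$
The determinant is multilinear in the columns, so we may average each column over its own $\xi_i$. The column becomes $f_t(Y_i)e_i+k_t''(Y_i)\Sigma e_i$. This proves the identity in (5.9).

For the inequality, let $\beta=\phi_t''(0)=2\psi'(t)>0$. Then
$$
k_t''-\beta f_t=P_tw,\qquad w=f\cdot\big((1-\beta t)\phi''-\beta\big),\qquad P_tw(0)=0 .
$$
The last equation forces $\beta t<1$. Since $\phi''$ increases on $[0,\infty)$, there is $y_0$ with $w\le0$ on $[0,y_0]$ and $w\ge0$ on $[y_0,\infty)$. As $w$ is even,
$$
P_tw(x)=e^{-x^2/(2t)}\int_0^\infty w(y)\cosh(xy/t)\,\frac{2e^{-y^2/(2t)}}{\sqrt{2\pi t}}\,dy\ge e^{-x^2/(2t)}\cosh(xy_0/t)\,P_tw(0)=0 .
$$
Thus $\phi_t''\ge\beta$.

**Step 2.** *Let $\chi''\ge\beta\ge0$. Let $Q$ be an $n\times d$ matrix with orthonormal columns and $\Sigma Q=0$. Then, for $\varepsilon>0$,*
$$
\Psi_\chi(\Sigma+\varepsilon QQ^\top)\ge\Psi_\chi(\Sigma)+\frac d2\log(1+\beta\varepsilon).\tag{5.10}
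$$

The left-hand side is $\mathcal A(U)$ for the function on $\mathbb R^m\times\mathbb R^d$ given by
$$U(u,u')=\tfrac12|u|^2+\tfrac12|u'|^2+\sum_i\chi\big((V^\top u+\sqrt\varepsilon\,Qu')_i\big).$$
Since $VQ=0$, we have $|V^\top u+\sqrt\varepsilon Qu'|^2=|V^\top u|^2+\varepsilon|u'|^2$. So $U-\frac{1+\beta\varepsilon}2|u'|^2$ is convex, and Lemma 5.2 gives (5.10).

**Step 3.** Let $\Sigma_t$ be obtained from $\Sigma$ by replacing each eigenvalue $\mu$ with $\max\{\mu,t\}$. Put $\Delta(t)=\Psi_\phi(\Sigma_t)-\operatorname{Tr}\psi(\Sigma_t)$.

Fix $t>0$, and let the $d$ columns of $Q$ be an orthonormal basis of $\ker(\Sigma_t-t\,\mathrm{Id})$. For small $\varepsilon>0$ we have $\Sigma_{t+\varepsilon}=\Sigma_t+\varepsilon QQ^\top$. Apply (5.9), and then (5.10) with $\chi=\phi_t$ and $\Sigma_t-t\,\mathrm{Id}$ in place of $\Sigma$:
$$
\Delta(t+\varepsilon)-\Delta(t)\ge\frac d2\log\big(1+2\varepsilon\psi'(t)\big)-d\big(\psi(t+\varepsilon)-\psi(t)\big)=o(\varepsilon).
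$$
Since $\Delta$ is continuous, it is nondecreasing. For large $t$ we have $\Sigma_t=t\,\mathrm{Id}$ and $\Delta(t)=0$. Hence $\Delta(0)\le0$. ∎

### 5.3 Proof of Theorem A

Write $\ell=\ell_N$, $r=r_N$ and $L=N/m$. We shall use
$$
\ell\to\infty,\qquad\log L\le C\ell^2,\qquad\log N=o(m\ell^2),\qquad a_N=o(mN).
$$
Let $G$ be an $m\times N$ standard Gaussian matrix with columns $g_i$, and let $E_N$ be its row space. Put $K=G\mathbb B_p^N$, $W=GG^\top/N$ and
$$
Y_N^+=\frac{\operatorname{vrad}K}r,\qquad Y_N^-=\frac1{r\operatorname{vrad}K^\circ}.
$$
The matrix $(GG^\top)^{-1/2}G$ has orthonormal rows spanning $E_N$, so
$$
Y_N^\pm=(\det W)^{1/(2m)}X_N^\pm.\tag{5.11}
$$
Let $v_i=g_i/(\sqrt m\,\ell)$ and $\Phi(u)=\sum_{i\le N}\phi(\langle v_i,u\rangle)$. By (4.2),
$$
\log Y_N=\mathcal A(\Phi)/m+\gamma+o(1),\tag{5.12}
$$
with a deterministic error term.

**Lemma 5.6.** *For $\varepsilon>0$ there is $c_\varepsilon>0$ such that, for large $N$,*
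$$\mathbb P\big(|\log\det W|>\varepsilon m\ \text{ or }\ \operatorname{Tr}W>e^\varepsilon m\big)\le e^{-c_\varepsilon mN}.$$

*Proof.* The variable $N\operatorname{Tr}W$ has the $\chi^2_{mN}$ distribution. Also, $\det W$ is a product of independent variables $\chi^2_n/N$ with $N-m<n\le N$. By Stirling's formula,
$$\mathbb E(\chi_n^2/N)^{\theta N}\le e^{N(C\theta^2+o(1))}\qquad\text{for }|\theta|\le1/4,$$
uniformly in these $n$. Apply Markov's inequality with small $|\theta|$. ∎

Next, put $b=m^{-\gamma}/\log L$ and define
$$
T=\{t\in\mathbb B_p^N:\ |t|\le b,\ t_1=\dots=t_m=0\},\qquad\|x\|_T=\max_{t\in T}\langle x,t\rangle .
$$
Then $\|x\|_T\le\|(x_i)_{i>m}\|_q$ and $\|x\|_T\le b|x|$.

**Lemma 5.7.** *For $\varepsilon\in(0,1)$, the event $\mathcal E_\varepsilon=\{\|G^\top u\|_T\ge(1-\varepsilon)r|u|\text{ for all }u\}$ has probability tending to $1$.*

*Proof.* The minimum over unit vectors is a $b$-Lipschitz function of $G$, and $b\sqrt m=o(r)$. By (P1) and (P2), it suffices to show $\mathbb E\|Z'\|_T\ge(1-o(1))r$.

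For $q<\infty$, let $t$ be the norming vector of $(Z'_i)_{i>m}$ in $\ell_p$. By the law of large numbers, $\langle Z',t\rangle/r\to1$ and $|t|\le CN^{-\gamma}\le b$ with probability tending to $1$.

For $q=\infty$, fix $\eta\in(0,1)$. The number of $i>m$ with $|Z'_i|>(1-\eta)\ell$ is binomial, with mean at least $mL^\eta$ for large $N$. With probability tending to $1$ it exceeds $n=\lceil m\log^2L\rceil$. Take $t_i=\operatorname{sgn}(Z'_i)/n$ on $n$ such coordinates and $t_i=0$ elsewhere. Then $t\in T$ and $\langle Z',t\rangle\ge(1-\eta)r$. ∎

**Lemma 5.8 (Lower bound).** *For $x\ge1$,*
$$\liminf_{N\to\infty} a_N^{-1}\log\mathbb P(Y_N>x)\ge-I(x).$$

*Proof.* Take a triple that satisfies the constraint in (2.1) strictly. Let $j=\lceil\vartheta m\rceil$ and $\lambda'=(1-\varepsilon)^2\lambda$. On $\mathcal E_\varepsilon$, (4.3) gives
$$
\sum_{i>m}\phi(\langle v_i,u\rangle)\ge m\,\omega\big((1-\varepsilon)^2|u|^2/m\big)\ge\frac{\lambda'}2|u|^2-m\omega_*(\lambda).
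$$
Let $d_1,\dots,d_j$ be the successive distances of $v_1,\dots,v_j$, as in Lemma 5.2. If also $d_i^2\ge\lambda s$ for all $i\le j$, then (5.3) and (5.12) yield
$$
\log Y_N\ge\frac12\log\lambda'-\omega_*(\lambda)+\gamma+\vartheta\psi(s)-o(1)>\log x
$$
for small $\varepsilon$ and large $N$.

The variables $m\ell^2d_i^2$ are independent with laws $\chi^2_{m-i+1}$, and they are independent of $\mathcal E_\varepsilon$. So the probability is at least
$$
\tfrac12\,\mathbb P(\xi^2\ge\lambda s\,m\ell^2)^j=\exp\big(-(\vartheta\lambda s/2+o(1))a_N\big).
$$
Optimize over the triple and use the continuity of $I$. ∎

**Lemma 5.9 (Upper bound).** *For $\sigma>0$ and $x>\rho(\sigma)$,*
$$\limsup_{N\to\infty} a_N^{-1}\log\mathbb P(Y_N\ge x)\le-\sigma/2.$$

*Proof.* Let $\delta,\eta\in(0,1/2)$, to be chosen in this order. Put $n=\lceil m/\eta\rceil$.

*Step 1: the long columns.* For $S\subseteq\{1,\dots,N\}$ with $|S|=n$, let $V_S$ have the columns $v_i$, $i\in S$. The variable $m\ell^2\operatorname{Tr}V_SV_S^\top$ has the $\chi^2_{nm}$ distribution. Both $nm$ and $\log\binom Nn$ are $o(a_N)$. Hence
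$$
\mathbb P\big(\operatorname{Tr}V_SV_S^\top>\sigma m\text{ for some }S\big)\le e^{-(\sigma/2+o(1))a_N}.
$$
It now suffices to fix $S$, condition on a matrix $V=V_S$ with $\operatorname{Tr}VV^\top\le\sigma m$, and prove, uniformly in $V$,
$$
\mathbb P\big(Y_N\ge x,\ S\text{ indexes the }n\text{ longest columns}\ \big|\ V\big)\le e^{-\sigma a_N+Cm}.\tag{5.13}
$$
On this event, $|v_i|^2\le\sigma\eta$ for all $i\notin S$.

*Step 2: choice of a ball.* Put $U=\frac\delta2|\cdot|^2+\Phi_V$ and $A(\lambda)=\mathcal A(U+\frac\lambda2|\cdot|^2)$ for $\lambda\ge0$. The function $A$ is concave, increasing and unbounded. By (4.1), its right derivative is at most $m/(2\lambda)$. So $A-m\omega_*$ has a maximizer $\lambda_0\in[0,1]$, and $\lambda_0>0$ if $q<\infty$.

Let $y=2\omega_*'(\lambda_0)\in(0,1]$. By concavity, $\lambda_0$ also maximizes $A(\lambda)-\lambda my/2$. Put $U_0=U+\iota_y$. Lemma 5.3 and (4.3), followed by (5.5) with $\lambda=\lambda_0+\delta$, give
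$$
\mathcal A(U_0)+m\omega(y)\le A(\lambda_0)-m\omega_*(\lambda_0)+o(m)\le m\big(\log\rho(\sigma)-\gamma+C\delta+o(1)\big).\tag{5.14}
$$

*Step 3: a good set for the other columns.* For a family $w=(w_i)_{i\notin S}$, put $D(w)=\mathcal A(U_0+\Phi_w)-\mathcal A(U_0)\ge0$. Let $\zeta=N\psi(y/\ell^2)$.

For $q<\infty$ we have $\psi(s)\le\mathbb E\phi(\sqrt s\,\xi)$, by (5.1) or Jensen's inequality. So $\zeta\le m\omega(y)$. For $q=\infty$ we have $\zeta\le CNe^{-\ell^2/2}/\ell=o(m)$. In both cases
$$
\zeta\le m\omega(y)+o(m)\le m.\tag{5.15}
$$

Let the $w_i$ be independent with law $\mathcal N(0,\mathrm{Id}/(m\ell^2))$, and add them one at a time using Lemma 5.1. At each stage the measure $\nu_\pm$ is carried by $\{|u|^2\le my\}$, and
$$\mathbb Ek_\pm(\langle w_i,u\rangle)=\exp\big(\pm\psi_\pm(|u|^2/(m\ell^2))\big).$$
Thus $\mathbb Ee^D\le e^\zeta$ for the sign $+$, and $\mathbb Ee^{-D}\ge e^{-\zeta}$ for the sign $-$. In both cases,
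$$\mathbb P(D\le\zeta+1)\ge(1-e^{-1})e^{-\zeta}.$$
Also, $\mathbb P(\max_i|w_i|^2>\eta)\le N2^{m/2}e^{-\eta m\ell^2/4}=o(e^{-m})$. Hence the set
$$
\mathcal G=\{w:\ D(w)\le\zeta+1,\ \max_i|w_i|^2\le\eta\}
$$
has probability at least $e^{-2m}$ for large $N$.

*Step 4: translation.* Apply (P1) to $(g_i)_{i\notin S}$ with $t^2=4\sigma a_N$. Outside an event of conditional probability at most $e^{-\sigma a_N+2m}$, we can write
$$
v_i=w_i+h_i\quad(i\notin S),\qquad w\in\mathcal G,\qquad\sum_i|h_i|^2\le4\sigma m .
$$
If $S$ indexes the longest columns, then also $|h_i|^2\le2(1+\sigma)\eta$.

By convexity, $\phi((1-\delta)(x_1+x_2))\le\phi(x_1)+\phi(x_2/\delta)$. Therefore
$$\Phi((1-\delta)\,\cdot)\le U_0+\Phi_w+\Phi_{h/\delta}.$$
Add the vectors $h_i/\delta$ one at a time using the last part of Lemma 5.1. For small $\eta$, this gives
$$
\mathcal A(\Phi)+m\log(1-\delta)\le\mathcal A(U_0)+\zeta+1+C\sum_i(|h_i|^2/\delta^3)^\alpha .
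$$
The last term is at most $C_{\sigma,\delta}\,\eta^{\alpha-1}m$. Since $\alpha>1$, it is at most $\delta m$ for small $\eta$. Now (5.12), (5.14) and (5.15) give
$$\log Y_N\le\log\rho(\sigma)+C\delta+o(1).$$
This is smaller than $\log x$ for small $\delta$ and large $N$, which proves (5.13). ∎

**Lemma 5.10 (Lower tail).** *For $x<1$, we have $a_N^{-1}\log\mathbb P(Y_N\le x)\to-\infty$.*

*Proof.* The Blaschke–Santaló inequality gives $Y_N^-\ge Y_N^+$, so it suffices to treat $Y_N^+$. Fix $\Lambda>0$ and a small $\varepsilon>0$.

By Lemma 5.7 and (P1), with probability at least $1-2e^{-\Lambda a_N}$ we have $G=G_0+H$ with $G_0\in\mathcal E_\varepsilon$ and $\operatorname{Tr}HH^\top\le4\Lambda a_N$. Let $F$ be spanned by the left singular vectors of $H$ whose singular values exceed $\varepsilon r/b$. Its dimension satisfies
$$
d\le\frac{4\Lambda a_Nb^2}{\varepsilon^2r^2}=\frac{4\Lambda m}{\varepsilon^2\log^2L}.
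$$
For $u\in F^\perp$,
$$\|G^\top u\|_q\ge\|G_0^\top u\|_T-b|H^\top u|\ge(1-2\varepsilon)r|u|.$$
So $K|F^\perp$ contains a Euclidean ball of radius $(1-2\varepsilon)r$.

Next, $K\supseteq N^{-\gamma}G\mathbb B_2^N=N^{1/q}W^{1/2}\mathbb B_2^m$. Outside the exceptional event of Lemma 5.6, the arithmetic–geometric mean inequality shows that the product of the $d$ smallest eigenvalues of $W$ is at least
$$
\det W\cdot\Big(\frac{m-d}{\operatorname{Tr}W}\Big)^{m-d}\ge e^{-2\varepsilon m-d}.
$$
By eigenvalue interlacing, $\operatorname{vol}_d(K\cap F)\ge N^{d/q}e^{-\varepsilon m-d/2}\operatorname{vol}_d\mathbb B_2^d$.

We have $N^{1/q}/r\ge c/\log L$ and $d\log\log L=o(m)$. Moreover, $\log\binom md=o(m)$ and $\operatorname{vol}\mathbb B_2^d\cdot\operatorname{vol}\mathbb B_2^{m-d}\ge\operatorname{vol}\mathbb B_2^m$. Therefore (P3) gives $Y_N^+\ge(1-2\varepsilon)e^{-\varepsilon-o(1)}$, which exceeds $x$ for small $\varepsilon$. Since $\Lambda$ is arbitrary and $a_N=o(mN)$, the lemma follows. ∎

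*Proof of Theorem A.* By Lemmas 5.5, 5.8 and 5.9, for every $x\ge1$ both $a_N^{-1}\log\mathbb P(Y_N>x)$ and $a_N^{-1}\log\mathbb P(Y_N\ge x)$ tend to $-I(x)$. The function $I$ is continuous, strictly increasing and unbounded on $[1,\infty)$. Together with Lemma 5.10, this gives the LDP for $Y_N$.

By (5.11) and Lemma 5.6, $\log X_N$ and $\log Y_N$ are exponentially equivalent at speed $a_N$. The same tail estimates, and hence the LDP, hold for $X_N$. ∎

### 5.4 Proofs of the applications

*Proof of Corollary 3.1.* For $p=1$, the two random variables are $Y_N^+$ and $Y_N^-$. ∎

*Proof of Proposition 3.2.* The first assertion is Lemma 5.5. For $x>1$, put $\sigma=2I(x)$. By Lemma 5.4, minimizing triples correspond to finite maximizers $t=\sigma/\lambda$ in (5.7), with $\vartheta=\min\{1,t/s_*\}$ and $s=\max\{t,s_*\}$.

Suppose $t<s_*$ and write $\tau=1-\lambda^{1/(2\gamma)}$. The $\lambda$-derivative of the expression in (5.6) is
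$$
\frac{\tau(1-\tau)^{2\gamma}-2c_*\sigma}{2\lambda^2}.\tag{5.16}
$$
At a maximizer it vanishes. This gives $\tau=2c_*t=2\psi(s_*)\vartheta$ and the formulas in part 1. For small $\sigma$ the maximizers satisfy $\lambda\to1$, so $t<s_*$ holds. This proves part 1. Part 2 follows from $t>\sigma$.

At a maximum, the numerator of (5.16) cannot be strictly increasing in $\lambda$. This forces $\tau\le1/(1+2\gamma)=p/2$, that is, $\vartheta\le p/(4\psi(s_*))$. If $4\psi(s_*)>p$, the maximizers $t$ therefore avoid a nonempty interval below $s_*$.

The maximum in (5.7) is a convex function of $\sigma^{1/(2\gamma)}$. Where it is differentiable, its derivative is $-\gamma t^{-1/(2\gamma)}$ with $t$ the maximizer. As $\sigma$ runs from $0$ to $\infty$, so does $t$. The derivative must therefore jump. At that point $\rho$ has distinct positive one-sided derivatives, so $I$ is not differentiable there.

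Finally, let $p=1$, put $a=s^{-1/2}$, and let $\varrho$ be the standard Gaussian density. Then
$$
e^{\psi_+(s)}=\mathbb P(|\xi|\le a)+\frac{2\varrho(a)}a,\qquad s\psi_+'(s)=e^{-\psi_+(s)}\frac{\varrho(a)}a,\qquad s\psi_-'(s)=e^{\psi_-(s)}a\varrho(a).
$$
At $s=1.6$ we get $\psi_+\approx0.269$ and $s\psi_+'\approx0.282$. At $s=0.75$ we get $\psi_-\approx0.285$ and $s\psi_-'\approx0.315$. In both cases $s\psi'(s)>\psi(s)>1/4$. By Lemma 5.4, $s<s_*$, and hence $4\psi(s_*)>1$. ∎
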